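# Simple Harish-Chandra modules over divergence-free and Hamiltonian vector fields on a torus, and over toroidal extended affine Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple modules with finite-dimensional weight spaces over the Lie algebras of divergence-free and of Hamiltonian vector fields on a torus of any dimension $n\ge2$. We do the same for twisted and untwisted toroidal extended affine Lie algebras of any nullity $n\geq 2$, with weights taken for the degree derivations. The main step constructs quadratic annihilators of bounded modules without using the Virasoro algebra.

## 1. Introduction

### 1.1. Previous results

Berman, Dong and Tan [BDT] studied the half-lattice vertex algebra in order to understand representations of toroidal Lie algebras and extended affine Lie algebras (EALAs). Billig [B2] and Billig–Lau [BL] later used it to construct simple highest weight modules over toroidal EALAs. We solve the corresponding classification problem. It contains the classification problem for the algebra $\mathcal S_n$ of divergence-free vector fields, which is a quotient of the toroidal EALA.

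Simple Harish-Chandra modules were classified by Mathieu [Ma] for the Virasoro algebra, by Billig–Futorny [BF] for all vector fields on a torus, and by Pal [P1] for full toroidal algebras. The last two proofs rest on Virasoro subalgebras, which are unavailable here. For the algebras in this paper, the best results I know are the following.

- For the Virasoro-like algebra $\mathcal S_2$, Lin–Su [LS] reduced the problem to modules with bounded multiplicities.
- Bounded modules with an additional compatible action of Laurent polynomials were classified by Jiang–Lin [JL], Billig–Talboom [BT] and Talboom [T2]. Jiang and Lin ask for the classification without this assumption, and conjecture that the reduction of [BF] does not work.
- Mukherjee [Mu] treated the semidirect product of $\mathcal S_n$ with Laurent polynomials, when the nonconstant monomials act nontrivially. That paper (May 2026) records the problem for $\mathcal S_n$ as open.
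- For toroidal EALAs, there are classifications of integrable modules [CLT, RSB]. Pal [P2] obtained a dichotomy for untwisted EALAs and a classification in nullity two. These results assume that the core acts nontrivially.

### 1.2. The algebras

We work over $\mathbb C$, with $n\ge2$ and the standard bilinear form on $\mathbb C^n$. For $u\in\mathbb C^n$ and $r\in\mathbb Z^n$ put
$$D(u,r)=t^r\sum_i u_it_i\frac{\partial}{\partial t_i},\qquad d_u=D(u,0),\qquad \mathfrak d=\{d_u:u\in\mathbb C^n\}.$$
For a skew form $\eta$, define the vector $\eta r$ by $(\eta r,s)=\eta(r,s)$.

**Type S.** $\mathcal S_n=\operatorname{span}\{D(u,r):(u,r)=0\}$.

**Type H.** For an integral skew form $\omega\neq0$, let $\mathcal H_\omega=\mathfrak d\oplus\bigoplus_{r\ne0}\mathbb CL_r$, with $L_0=0$ and
$$[L_r,L_s]=\omega(r,s)L_{r+s},\qquad [d_u,L_r]=(u,r)L_r .$$
For nondegenerate $\omega$ these are the Hamiltonian vector fields. In types S and H put $\Gamma=\mathbb Z^n$.

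**Type E.** Let $\mathbb Z^n\subset\Gamma\subset\mathbb Q^n$ be a lattice, and fix $\nu\in\mathbb C$. Let $\mathfrak g$ be a finite-dimensional $\Gamma/\mathbb Z^n$-graded Lie algebra with a nonzero graded invariant symmetric form. Put $\mathfrak g[\Gamma]=\bigoplus_{s\in\Gamma}\mathfrak g_{\bar s}t^s$. Let $\mathcal K$ be spanned by symbols $K(\beta,s)$, $s\in\mathbb Z^n$, linear in $\beta\in\mathbb C^n$, with $K(s,s)=0$. Define
$$\mathcal E(\mathfrak g,\Gamma)=\mathfrak g[\Gamma]\oplus\mathcal K\oplus\mathcal S_n,$$
where $\mathcal K$ is central in the *core* $\mathfrak g[\Gamma]\oplus\mathcal K$ and
$$\begin{aligned}
[xt^r,yt^s]&=[x,y]t^{r+s}+(x,y)K(r,r+s),\\
[D(u,r),xt^s]&=(u,s)xt^{r+s},\\
[D(u,r),K(\beta,s)]&=K\big((u,s)\beta+(u,\beta)r,\ r+s\big),\\
[D(u,r),D(v,s)]&=D\big((u,s)v-(v,r)u,\ r+s\big)+\nu(u,s)(v,r)K(r,r+s).
\end{aligned}$$
For simple $\mathfrak g$ this family contains the twisted and untwisted toroidal EALAs [B2, BL], including the one built on the Tits–Kantor–Koecher algebra that motivated [BDT].

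We call $\mathcal L$ *standard* if it is $\mathcal S_n$, or $\mathcal H_\omega$ with $\omega$ nondegenerate, or $\mathcal E(\mathfrak g,\Gamma)$ with $\mathfrak g$ simple.

A *Harish-Chandra module* is a module on which $\mathfrak d$ is diagonalizable with finite-dimensional weight spaces. As in [P1], weights always refer to $\mathfrak d$; in type E such modules are also called quasi-finite. The module is *bounded* if these dimensions are bounded. For standard $\mathcal L$, a *shift* means tensoring with a character of $\mathcal L/[\mathcal L,\mathcal L]\cong\mathfrak d$.

### 1.3. The modules

**Tensor modules.** Let $\alpha\in\mathbb C^n$. In type E, let $V$ be a simple finite-dimensional $\mathfrak g\oplus\mathfrak{sl}_n$-module. The tensor module is $V\otimes\mathbb C[\Gamma]$, where $\mathcal K$ acts by zero and
$$xt^r(v\otimes t^s)=xv\otimes t^{r+s},\qquad D(u,r)(v\otimes t^s)=\big((u,s+\alpha)+ru^T\big)v\otimes t^{r+s}.$$
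In type H, let $V$ be a simple finite-dimensional module over $\mathfrak{sp}(\mathbb C^n/\ker\omega)$. Let $d_u$ act on $V\otimes t^s$ by $(u,s)$, and put
$$L_r(v\otimes t^s)=\big(\omega(r,s)+(\alpha,r)+r(\omega r)^T\big)v\otimes t^{r+s}.$$

**Highest weight modules.** Let $\mathcal L$ be standard and let $\xi:\mathbb Z^n\to\mathbb Z$ be surjective. The sign of $\xi$ gives a decomposition $\mathcal L=\mathcal L^-\oplus\mathcal L^0\oplus\mathcal L^+$. For a simple weight $\mathcal L^0$-module $W$, let $L_\xi(W)$ be the simple quotient of the module induced from $W$, with $\mathcal L^+W=0$.

Change basis so that $\xi(s)=s_n$, and put $\Gamma^0=\Gamma\cap\ker\xi$. In type H we have $\mathcal L^0=\mathcal H_{\omega|\Gamma^0}\oplus\mathbb Cd_{e_n}$. In type E the bracket formulas give
$$\mathcal L^0=\mathcal E(\mathfrak g^\xi,\Gamma^0),\qquad \mathfrak g^\xi=\mathfrak g^0\oplus\mathbb C\mathbf c\oplus\mathbb C\mathbf d,\qquad \mathfrak g^0=\sum_{s\in\Gamma^0}\mathfrak g_{\bar s}.$$
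Here $\mathbf ct^s=K(e_n,s)$ and $\mathbf dt^s=D(e_n,s)$. The elements $\mathbf c,\mathbf d$ span a central hyperbolic plane in $\mathfrak g^\xi$. Thus for $n\ge3$ the algebra $\mathcal L^0$ has its own tensor modules.

For $n=2$ we have $\mathcal H_\omega\cong\mathcal S_2$. In type E, a simple finite-dimensional $\mathfrak g^\xi[\Gamma^0]$-module $(V,\rho)$ gives a *loop module* $V\otimes\mathbb C[\Gamma^0]$ over $\mathcal L^0$. On it $xt^j$ acts by $\rho(xt^j)\otimes t^j$, $d_{e_1}$ acts by the degree, and $K(e_1,0)$ acts by zero. Call it *admissible* if the sequences
$$j\mapsto\rho(xt^j)\quad(x\in\mathfrak g^0\oplus\mathbb C\mathbf c\text{ homogeneous}),\qquad j\mapsto j^2\rho(\mathbf dt^j)$$
are exponential polynomials, that is, finite sums of polynomials times exponentials.

In type S use the type E definitions with $\mathfrak g$ and $\mathbf c$ omitted.

### 1.4. The result

**Main Theorem.** *Let $\mathcal L$ be standard. Up to shift, the simple Harish-Chandra $\mathcal L$-modules are exactly the following:*

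1. *the simple submodules of tensor modules;*
2. *the modules $L_\xi(W)$, where $W$ is a simple submodule of a tensor $\mathcal L^0$-module if $n\ge3$, or of an admissible loop module if $n=2$.*

*Every bounded simple module occurs in (1).*

The submodules of tensor modules over the standard vector field algebras are known explicitly; see [T1, RP].

The central new result is Theorem 3.1, which produces analogues of the "differentiators" of [BF]. Its proof uses a commuting pair of vector fields, Bézout's theorem and a lattice point count. Section 4 then adapts the ideas of the $A$-cover [BF] and of jet modules [B1, BT]. Section 5 proves a dichotomy of the kind found in [LS, MZ]. Section 6 determines the possible modules $W$.

It suffices to treat types E and H. Indeed, $\mathcal S_n$-modules are the $\mathcal E(\mathfrak{sl}_2,\mathbb Z^n)$-modules killed by the core, and an ideal that kills a nonzero vector of a simple module $V$ kills $V$. After a shift, we assume that $M=\bigoplus_{\lambda\in\Gamma}M_\lambda$, with $d_u$ acting on $M_\lambda$ by $(u,\lambda)$.

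## 2. Shears

In Sections 2–4, $\mathcal L$ is any algebra of type E or H. Fix the following notation.

- In type E, $\Lambda$ is the set of all integral skew forms, $L^\eta_r=D(\eta r,r)$, and $R=\{0\}$.
- In type H, $\Lambda=\{\omega\}$, $L_r^\omega=L_r$, and $R=\Gamma\cap\ker\omega$.

For $r\in\mathbb Z^n$ and $s\in\Gamma$, write $r\pitchfork s$ if $\eta(r,s)\ne0$ for some $\eta\in\Lambda$. A subset of a lattice is *thin* if it is not Zariski dense. If $s\notin R$, then $r\pitchfork s$ for all $r$ outside a hyperplane.

We call $(x,\beta,v)$ *coordinates* of $xt^s+K(\beta,s)+D(v,s)$, and $c$ the coordinate of $cL_s$. A *polynomial family* is a map $s\mapsto P(s)\in\mathcal L_s$, defined on a coset of $\mathbb Z^n$, that admits coordinates polynomial in $s$.

In coordinates, the bracket $\mathcal L_r\times\mathcal L_s\to\mathcal L_{r+s}$ is polynomial of degree at most $3$ in $(r,s)$. In type E, $\operatorname{ad}D(u,r)$ acts on coordinates in degree $s$ as $(u,s)+N_r$, where
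$$N_r(x,\beta,v)=\big(0,\ ((u,\beta)+\nu(u,s)(v,r))\,r,\ -(v,r)u\big).\tag{2.1}$$
Since $(u,r)=0$, any product of two of the operators $N_{\pm r}$ is zero.

A *shear* in direction $r\in\mathbb Z^n\setminus\{0\}$ is a triple
$$E=L_r^\eta,\qquad F=-L_{-r}^\eta,\qquad \ell=\eta(r,\cdot)\ne0\qquad(\eta\in\Lambda).$$
By (2.1), or directly in type H,
$$[E,F]=0,\qquad \big(\operatorname{ad}E\operatorname{ad}F-\ell(s)^2\big)^2\mathcal L_s=0.\tag{2.2}$$
So if $\ell(s)\ne0$, then $\operatorname{ad}E$ and $\operatorname{ad}F$ are bijective on $\bigoplus_j\mathcal L_{s+jr}$. For $X\in\mathcal L_s$ and $j\in\mathbb Z$ put
$$X[j]=(\operatorname{ad}E/\ell(s))^jX .$$
By (2.1), $X[j]$ has coordinates of degree at most $1$ in $j$. Bijectivity also gives
$$[\mathcal L_r,\mathcal L_s]=\mathcal L_{r+s}\quad\text{if }r\pitchfork s.\tag{2.3}$$

Let $\mathcal L'$ be the subalgebra generated by the $\mathcal L_s$ with $s\notin R$. It is an ideal, and $\mathcal L=\mathcal L'\oplus\mathfrak d$ if $\mathcal L$ is standard. By (2.3), any thin set of degrees can be omitted from these generators. Hence:

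**Lemma 2.1.** *Let $M$ be simple with $\mathcal L'M\ne0$, and let $0\ne w\in M$. Then $\{s:\mathcal L_sw\ne0\}$ is not thin.*

We also need a uniform form of finite generation.

**Lemma 2.2.** *Suppose $R=0$. There is a finite set $\Phi\subset\Gamma$, containing $0$, with the following property. For each linear form $\ell\ne0$, every nonzero element of $\Gamma$ is obtained from $\Phi_\ell=\{s\in\Phi:\ell(s)\ne0\}$ by repeatedly forming sums $a+b$ with $a\pitchfork b$. In particular, the $\mathcal L_s$ with $s\in\Phi_\ell$ generate $\mathcal L'$.*

*Proof.* By compactness of the unit sphere, there are $\varepsilon>0$ and finitely many $a\in\mathbb Z^n$ such that each $s\ne0$ satisfies $a\pitchfork s$ and $(a,s)\ge\varepsilon|s|$ for one of them. For large $|s|$ we then have $|s-a|<|s|$. So a finite set $\Phi_0\subset\Gamma\setminus\{0\}$ generates $\Gamma\setminus\{0\}$ by such sums.

Let $G=\{0,1,2,3\}^n$. A product of three nonzero affine functions cannot vanish identically on $G$. So for $s\in\Phi_0$ there is $a\in G$ with $a\pitchfork s$ and $\ell(a)\ell(s-a)\ne0$. Take $\Phi=G\cup(\Phi_0-G)$. ∎

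## 3. Quadratic annihilators

**Theorem 3.1.** *Let $M$ be a graded $\mathcal L$-module with $\dim M_\lambda\le m$ for all $\lambda$. Put $N=12m^2(2m+6)$. For every shear and all $X\in\mathcal L_a$, $Y\in\mathcal L_b$ with $\ell(a)\ell(b)\ne0$,*
$$\sum_{j=0}^N(-1)^j\binom Nj X[j]\,Y[-j]\ \text{ annihilates }M.$$
*Equivalently, $j\mapsto X[j]Y[-j]\in\operatorname{End}M$ is always a polynomial of degree less than $N$.*

*Proof.* Write $M_{\langle\lambda\rangle}=\bigoplus_jM_{\lambda+jr}$, and similarly $\mathcal L_{\langle a\rangle}$.

**Step 1: an ideal of relations.** The operators $FE$ on $M_\lambda$ and $EF$ on $M_{\lambda+r}$ have the same nonzero eigenvalues, with multiplicity. Since $EF=FE$, the monic polynomial
$$q_\lambda(T)=T^{m-\dim M_\lambda}\det(T-EF|M_\lambda)$$
of degree $m$ depends only on $\lambda+\mathbb Zr$. Thus $q_\lambda(EF)$ kills $M_{\langle\lambda\rangle}$.

Fix $\lambda$, and put $k=\ell(a)$, $l=\ell(b)$. The commutative ring
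$$S=\mathbb C[x_1^{\pm1},y_1,x_2^{\pm1},y_2,e,f]$$
acts on $\mathcal L_{\langle a\rangle}\otimes\mathcal L_{\langle b\rangle}\otimes M_{\langle\lambda\rangle}$. Here $(x_1,y_1)=(\operatorname{ad}E,\operatorname{ad}F)/k$ on the first factor, $(x_2,y_2)=(\operatorname{ad}E,\operatorname{ad}F)/l$ on the second, and $(e,f)=(E,F)$ on the third.

Say that $g$ *kills* a linear map $\pi$ if $\pi\circ g=0$. Let $J(a,b)\subset S$ be the ideal of elements killing $X\otimes Y\otimes w\mapsto XYw$. By (2.2), it contains $(x_iy_i-1)^2$ for $i=1,2$. Applying the relations $q(EF)=0$ to $w$, $Yw$ and $XYw$ shows that it contains
$$q_\lambda(ef),\qquad q_{\lambda+b}\big((e+lx_2)(f+ly_2)\big),\tag{3.1}$$
$$q_{\lambda+a+b}\big((e+kx_1+lx_2)(f+ky_1+ly_2)\big).\tag{3.2}$$

The commutator $[X[j],Y[-j]]$ is polynomial in $j$ of degree at most $5$. So $(x_1-x_2)^6$ kills the bracket, and
$$(x_1-x_2)^6J(b,a)^{\rm sw}\subset J(a,b),\tag{3.3}$$
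where sw interchanges the indices $1$ and $2$. In particular $J(a,b)$ contains
$$(x_1-x_2)^6\,q_{\lambda+a}\big((e+kx_1)(f+ky_1)\big).\tag{3.4}$$
Let $Z(a,b)$ be the zero set of $J(a,b)$. On it $y_i=x_i^{-1}$.

**Step 2: splitting an index.** Suppose $a=a'+a''$ with $a'\pitchfork a''$ and $\ell(a')\ell(a'')\ne0$. We claim that
$$Z(a,b)\subset Z(a',b)\cup Z(a'',b).\tag{3.5}$$

Consider the map
$$X'\otimes X''\otimes Y\otimes w\mapsto[X',X'']Yw,$$
with variables $x',y'$ acting on $\mathcal L_{\langle a'\rangle}$ and $x'',y''$ on $\mathcal L_{\langle a''\rangle}$. Let $I$ be the ideal of elements killing it.

Take $g'\in J(a',b)$ and $g''\in J(a'',b)$, with denominators cleared, and suppress the variables $x_2,y_2,e,f$. Then $g''(x'',y'')$ kills $X'X''Yw$, and $g'(x',y')$ kills $X''X'Yw$. So their product lies in $I$.

Modulo $\sqrt I$ we have $x'=x''$ and $x'y'=x''y''=1$. Hence both $(x',y')$ and $(x'',y'')$ are congruent to
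$$\big(\ell(a')(x',y')+\ell(a'')(x'',y'')\big)/\ell(a).$$
The bracket intertwines this pair with $(x_1,y_1)$, and is surjective onto $\mathcal L_{\langle a\rangle}$ by (2.3) and (2.2). Therefore a power of $g'g''$ lies in $J(a,b)$. This proves (3.5).

By (3.3), the analogous inclusion for a splitting of $b$ holds away from $x_1=x_2$.

**Step 3: $Z(a,b)$ lies in $x_1=x_2$.** Fix a point $p=(x_1,x_2,e,f)$ with $x_1\ne x_2$, and put
$$\Theta=\{(a,b)\in\Gamma^2:\ \ell(a)\ell(b)\ne0,\ p\in Z(a,b)\}.$$
Suppose $(a_0,b_0)\in\Theta$. By Step 2, for all $a',b'\in\mathbb Z^n$ outside finitely many hyperplanes, $\Theta$ contains one of
$$(a',b'),\quad(a_0-a',b'),\quad(a',b_0-b'),\quad(a_0-a',b_0-b').$$
Hence $\Theta$ has at least $cT^{2n}$ points in a ball of large radius $T$, for some $c>0$.

On the other hand, fix $s=a+b$ and substitute $l=\ell(s)-k$ in (3.2). The argument of $q_{\lambda+s}$ becomes a quadratic polynomial in $k$ with leading coefficient
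$$(x_1-x_2)(x_1^{-1}-x_2^{-1})\ne0.$$
So $\ell(a)$ takes at most $2m$ values on the pairs in $\Theta$ with sum $s$. Thus $\Theta$ has $O(T^{2n-1})$ points in the ball. This contradiction shows that $\Theta$ is empty.

By the Nullstellensatz, $z-1$ is nilpotent modulo $J(a,b)$, where $z=x_1/x_2$.

**Step 4: a uniform exponent.** Let $\mathfrak n=(x_1y_1-1,x_2y_2-1)$, so that $\mathfrak n^3\subset J(a,b)$. Work in $C=S/(J(a,b)+\mathfrak n)$, and put $\epsilon=e/x_2$, $\phi=fx_2$. By (3.1),
$$q_\lambda(\epsilon\phi)=0,\qquad q_{\lambda+b}\big((\epsilon+l)(\phi+l)\big)=0.$$
The components of the first plane curve are coordinate axes or hyperbolas $\epsilon\phi=\text{const}$. Those of the second are translates of such curves by $(-l,-l)\neq(0,0)$. So the curves have no common component. By Bézout's theorem, the subalgebra $C_0\subset C$ generated by $\epsilon,\phi$ has dimension at most $4m^2$.

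Splitting $C$ by the idempotents of $C_0$, we may assume that $C_0$ is local. Its maximal ideal $\mathfrak m$ satisfies $\mathfrak m^{4m^2}=0$. In $C/\mathfrak mC$ the elements $\epsilon,\phi$ are scalars, and (3.2) and (3.4) become
$$q_{\lambda+a+b}\big((\epsilon+l+kz)(\phi+l+k/z)\big)=0,\qquad (z-1)^6q_{\lambda+a}\big((\epsilon+kz)(\phi+k/z)\big)=0.$$
The pairs $(\epsilon+l,\phi+l)$ and $(\epsilon,\phi)$ are not both zero. So one of these left sides is a nonzero Laurent polynomial in $z$, vanishing at $z=1$ to order at most $2m+6$.

Since $z-1$ is nilpotent, $(z-1)^{2m+6}\in\mathfrak mC$. Hence $(z-1)^N\in J(a,b)$. As $\lambda$ was arbitrary, the theorem follows. ∎

**Corollary 3.2.** *There is $N'=N'(m,n)$ with the following property. Let $P,Q$ be polynomial families of degree at most $2$, and let $s$ lie in the sum of their cosets. On the set where $b\notin R$ and $s-b\notin R$, the function*
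$$f(b)=P(s-b)Q(b)\in\operatorname{End}M$$
*agrees with a polynomial of degree at most $N'$.*

*Proof.* Call a line $b+\mathbb Zr$ *good* if $r\pitchfork b$ and $r\pitchfork s-b$. Then some shear in direction $r$ has $\ell(b)\ell(s-b)\ne0$. By (2.1), $Q(b+jr)=\sum_{i\le3}j^iY_i[j]$ with $Y_i\in\mathcal L_b$, and similarly for $P$. So $f$ is polynomial of degree less than $N+6$ on each good line.

Choose a basis $r_1,\dots,r_n$ of $\mathbb Z^n$ outside $R$. Let $B$ be a finite box for this basis in the coset of $Q$, and let $B^*=\{b\in B: b,\,s-b\notin R\}$. Choose $v\in\mathbb Z^n$ such that $r_i\pitchfork v$ for all $i$ and $b+\mathbb Zv$ is good for all $b\in B^*$.

For large $j$, every coordinate line meeting $B+jv$ is good. So $b\mapsto f(b+jv)$ is polynomial on $B$, of degree less than $N+6$ in each variable. Lagrange interpolation at $N+6$ large values of $j$ gives
$$f(b)=\sum_jc_jf(b+jv)\qquad(b\in B^*),$$
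with $c_j$ independent of $b$. Thus $f$ agrees on $B^*$ with a polynomial of degree at most $n(N+5)$. By Zariski density, this polynomial is independent of $B$ once $B$ is large. ∎

## 4. Bounded modules

**Theorem 4.1.** *Let $M$ be simple and bounded, with $\mathcal L'M\ne0$. There are a tensor module $T$, a graded injective linear map $\iota:M\to T$, and a linear form $\chi$ on $\mathcal L$ vanishing on $\mathcal L_r$ for $r\notin R$, such that*
$$\iota(Xw)=(X+\chi(X)t^r)\,\iota(w)\qquad(X\in\mathcal L_r,\ w\in M).$$

For standard $\mathcal L$, the map $\iota$ intertwines $\mathcal L'$, so it is an embedding after a shift. The trivial module also embeds in a tensor module. So Theorem 4.1 proves the bounded part of the Main Theorem.

*Proof.* Let $\operatorname{ev}:\mathcal L\to\mathfrak d$ evaluate the underlying vector field at $t=(1,\dots,1)$. Thus $D(u,r)\mapsto d_u$, $L_r\mapsto d_{\omega r}$, and the core maps to zero. Its kernel $\mathfrak k$ is a subalgebra complementary to $\mathfrak d$. Put $X^\circ=X-\operatorname{ev}X$.

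If $X\in\mathcal L_r$ and $Y\in\mathcal L_s$ have $\operatorname{ev}X=d_u$ and $\operatorname{ev}Y=d_v$, then
$$[X^\circ,Y^\circ]=[X,Y]^\circ-(u,s)Y^\circ+(v,r)X^\circ.\tag{4.1}$$
Let $w\mapsto\bar w$ be a surjection from $M$ onto a nonzero $\mathfrak k$-module $(V,\rho)$. Define $\iota(w)=\bar w\otimes t^\lambda$ for $w\in M_\lambda$. Then
$$\iota(Xw)=\big(\rho(X^\circ)+(u,\lambda)\big)\bar w\otimes t^{\lambda+r}.\tag{4.2}$$
So $\ker\iota$ is a proper submodule, hence zero. We will find a quotient $V$ for which (4.2) has the required form.

**Step 1: a quotient with polynomial action.** We define a finite-dimensional subspace $\mathcal P\subset\prod_s\mathcal L_s$. In type H it is spanned by $\sum_sL_s$. In type E it is spanned by the sums $\sum_sP(s)$, where $P$ is a polynomial family whose coordinates $(x,\beta,v)$ have degrees at most $(1,2,1)$. In both types the components of $\mathcal P$ span $\mathcal L_s$ for $s\ne0$.

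The space $\mathcal P$ is stable under $\operatorname{ad}\mathfrak k$. In type H it is killed by $\operatorname{ad}\mathfrak k$. In type E, $D(u,r)^\circ$ replaces the coordinates $P(s)$ by
$$(u,s)\big(P(s-r)-P(s)\big)+N_rP(s-r),$$
which preserves the degree bounds by (2.1). The brackets with $yt^r$ and $K(\beta,r)$ also preserve them, by the defining formulas.

Each $P\in\mathcal P$ defines a map $M\to\prod_\lambda M_\lambda$. Put
$$M'=\{w\in M: Pw\text{ has thin support for all }P\in\mathcal P\}.$$
The identity $PXw=XPw-[X,P]w$ shows that $M'$ is a $\mathfrak k$-submodule. By Lemma 2.1 it contains no nonzero homogeneous vector. Any nonzero homogeneous vector generates $M$ over $\mathfrak k$, because $U(\mathcal L)=U(\mathfrak k)U(\mathfrak d)$. So $M/M'$ has a simple quotient $(V,\rho)$.

Let $Q$ be one of the families spanning $\mathcal P$. Suppose that finitely many scalars $c_b$, with $b\notin R$ in the coset of $Q$, satisfy $\sum_bc_bp(b)=0$ for all polynomials $p$ of degree at most $N'$. For $w\in M_\lambda$, Corollary 3.2 shows that $P\sum_bc_bQ(b)w$ is supported in the finitely many sets $\lambda+b+R$. Hence $\sum_bc_bQ(b)w\in M'$. Since $\operatorname{ev}Q(b)$ has degree at most $1$ in $b$, we conclude:
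$$b\mapsto\rho(Q(b)^\circ)\ \text{ agrees with a polynomial for }b\notin R.\tag{4.3}$$

In type H, the $L_z$ with $z\in R$ are central in $\mathfrak k$. They act by scalars, by Schur's lemma in countable dimension. Thus in both types $\mathfrak q=\rho(\mathfrak k)$ is finite-dimensional.

**Step 2: $V$ is finite-dimensional.** Let $V_\lambda\ne0$ be the image of a weight space $M_\lambda$. Let $U_\lambda\subset U(\mathfrak q)$ be the subalgebra preserving $V_\lambda$. It contains $\rho(X^\circ)$ for $X\in\mathcal L_s$, $s\in R$.

Put $h=2[\Gamma:\mathbb Z^n]$. If $b_1+\dots+b_h=0$, then $Q(b_1)\cdots Q(b_h)$ preserves $M_\lambda$. By (4.2), $U_\lambda$ therefore contains an element with symbol $\prod_i\rho(Q(b_i)^\circ)\in\operatorname{Sym}^h\mathfrak q$.

Suppose $\varphi\in\mathfrak q^*$ is a common zero of all these symbols, including those of degree one. Let $p$ be the polynomial that agrees with $\varphi(\rho(Q(b)^\circ))$ off $R$. Then $\prod_ip(b_i)$ vanishes on a dense subset of $\{\sum_ib_i=0\}$, so $p=0$. This holds for every $Q$, so $\varphi=0$.

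The symbols therefore generate a homogeneous ideal of finite codimension in $\operatorname{Sym}\mathfrak q$. Induction on degree gives $U(\mathfrak q)=U_{\le k}(\mathfrak q)U_\lambda$ for some $k$. Hence $V=U_{\le k}(\mathfrak q)V_\lambda$ is finite-dimensional.

**Step 3: $\rho(\mathcal K)=0$.** Choose homogeneous $x,y\in\mathfrak g$ with $(x,y)=1$, and $r$ with $x\in\mathfrak g_{\bar r}$. For $a,s\in\mathbb Z^n$,
$$K(a,s)=[xt^{r+a},yt^{s-r-a}]-[xt^r,yt^{s-r}].$$
This element commutes with the four elements on the right. So all positive powers of $\rho(K(a,s))$ have trace zero. The abelian ideal $\mathcal K$ thus acts nilpotently on the simple module $V$, hence by zero.

**Step 4: the action on $V$.** Let $A^\eta(r)$ and $B^x(s)$ be the polynomials given by (4.3) for $L_r^\eta$ and $xt^s$. Extend $A^\eta$ linearly in $\eta$. By (4.1) and density, we have the polynomial identities
$$[A^\eta(r),A^\zeta(s)]=A^{\theta}(r+s)-\eta(r,s)A^\zeta(s)+\zeta(s,r)A^\eta(r),\tag{4.4}$$
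$$[A^\eta(r),B^x(s)]=\eta(r,s)\big(B^x(r+s)-B^x(s)\big),\tag{4.5}$$
$$[B^x(r),B^y(s)]=B^{[x,y]}(r+s).\tag{4.6}$$
Here $\theta=\omega(r,s)\omega$ in type H. In type E, $\theta$ is defined by $\theta a=\eta(r,a)\zeta s-\zeta(s,a)\eta r$. In both types $\theta$ is bilinear in $(r,s)$, and $A^\theta(s)=\eta(r,s)A^\zeta(s)$. If $\zeta=\eta$, then also $A^\theta(r+s)=\eta(r,s)A^\eta(r+s)$.

For $x,y\in\mathfrak g_{\bar0}$ and $0\ne r\in\mathbb Z^n$ we have
$$\rho([x,y]t^0)=[B^x(r),B^y(-r)]=B^{[x,y]}(0).$$
With (4.5) and (4.6), this shows that $\rho(xt^0)-B^x(0)$ commutes with $\mathfrak q$, so it is scalar. Thus the values of the $A^\eta$ and $B^x$ span $\mathfrak q$ modulo scalars.

Write $A_i^\eta$, $B_i^x$ for the homogeneous parts of degree $i$. Taking traces in (4.4) with $\zeta=\eta$ shows that $\operatorname{tr}A^\eta$ is additive. Taking traces in (4.5) shows that $\operatorname{tr}B^x$ is constant. So $A_i^\eta$ is traceless for $i\ne1$, and $B_i^x$ is traceless for $i>0$.

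Setting $r=0$ in (4.4) and (4.5) shows that $A_0^\eta$ is central. Being traceless, it is zero. The terms linear in $r$ then show that $A_1^\eta$ is central, hence scalar-valued.

For $i\ge0$, let $\mathfrak q_i$ be spanned by the values of all $A_{i+2}^\eta$ and $B_i^x$. Comparing degrees in (4.4)–(4.6) gives $[\mathfrak q_i,\mathfrak q_j]\subset\mathfrak q_{i+j}$. So $\sum_{i>0}\mathfrak q_i$ is a nilpotent ideal of $\mathfrak q$. By Lie's theorem, a solvable ideal of an irreducible linear Lie algebra consists of scalars. This ideal is traceless, so it is zero.

Therefore $A^\eta=A_1^\eta+A_2^\eta$, and $B$ is a constant representation of $\mathfrak g$ commuting with $A^\eta$.

*Type H.* Write $A_1(r)=(\alpha,r)$ and $A_2(r)=\sigma(r^2)$. By (4.4), $\sigma$ is a representation of $\operatorname{Sym}^2\mathbb C^n$ with bracket $[r^2,s^2]=2\omega(r,s)rs$. The map $r^2\mapsto r(\omega r)^T$ sends this algebra onto $\mathfrak{sp}(\mathbb C^n/\ker\omega)$. Its kernel is a nilpotent ideal acting by traceless operators, so it acts by zero.

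*Type E.* Write $A^\eta(r)=\langle\eta,a(r)\rangle$ with $a(r)\in\bigwedge^2\mathbb C^n\otimes\operatorname{End}V$. For integral $r\ne0$, $A^\eta(r)$ vanishes whenever $\eta r=0$. So $r\wedge a(r)=0$ identically. Since also $a(0)=0$, exactness of the Koszul complex gives $a(r)=r\wedge(\alpha+b(r))$, with $\alpha\in\mathbb C^n$ and $b$ linear. Thus
$$\rho(D(u,r)^\circ)=(u,\alpha)+\sigma(ru^T)\qquad(r\ne0)$$
for a linear map $\sigma:\mathfrak{sl}_n\to\operatorname{End}V$. Now (4.4) reads
$$[\sigma(ru^T),\sigma(sv^T)]=\sigma\big((u,s)rv^T-(v,r)su^T\big)=\sigma([ru^T,sv^T]).$$
So $\sigma$ is a representation.

In both types, (4.2) is the action on a tensor module, apart from scalar terms in degrees belonging to $R$. ∎

## 5. Unbounded modules

From now on $\mathcal L$ is standard, so $R=0$.

**Theorem 5.1.** *An unbounded simple Harish-Chandra module $M$ is isomorphic to $L_\xi(W)$ for some $\xi$ and some bounded simple $\mathcal L^0$-module $W$.*

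*Proof.* Let $\Sigma$ be the set of $r\in\mathbb Z^n$ such that, for all $s\in\Gamma$ and $w\in M$, we have $\mathcal L_{s+kr}w=0$ for $k\gg0$. For fixed $r$, the vectors $w$ with this property for all $s$ form a submodule. So it suffices to check one nonzero $w$. Clearly $0\notin\Sigma$, and $r\in\Sigma$ if and only if $kr\in\Sigma$, for any $k\geq1$. Take $\Phi$ from Lemma 2.2.

**(a)** *If $w\ne0$ and $\mathcal L_{r+s}w=0$ for all $s\in\Phi$, then $r\in\Sigma$.*

Lemma 2.2 excludes $r=0$. Take a shear in direction $r$, and put
$$\Delta=\{s:\mathcal L_{s+kr}w=0\text{ for }k\gg0\}.$$
Since $Ew=0$, applying $\operatorname{ad}E$ gives $\Phi_\ell\subset\Delta$.

Suppose $a,b\in\Delta$, with $a\in\mathbb Z^n$ and $\zeta(a,b)\ne0$ for some $\zeta\in\Lambda$. Then $\zeta(a+ir,b+jr)$ is a nonzero affine function of $(i,j)$. So every large $k$ equals $i+j$ with $i,j$ large and $a+ir\pitchfork b+jr$. By (2.3), $a+b\in\Delta$. Lemma 2.2 and the equality $\Delta+r=\Delta$ now give $\Delta=\Gamma$, proving (a).

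Consequently, with $C=\max_s\dim\mathcal L_s$,
$$\dim M_\lambda\le C\sum_{s\in\Phi}\dim M_{\lambda+r+s}\qquad(r\in\mathbb Z^n\setminus\Sigma).\tag{5.1}$$
As $M$ is unbounded, $\Sigma\ne\emptyset$.

**(b)** *For a shear in direction $r\in\Sigma$, the operator $F$ is injective on $M$. Moreover, for each $\lambda$ we have $M_{\lambda+kr}=0$ for $k\gg0$.*

If $\ell(s)\ne0$, then $\mathcal L_{s+(k-1)r}=[F,\mathcal L_{s+kr}]$. Descending induction on $k$ gives
$$\mathcal L_{s+kr}Fw=0\ \text{ for all }k\ge k_0\quad\Longrightarrow\quad\mathcal L_{s+kr}w=0\ \text{ for all }k\ge k_0-1.\tag{5.2}$$
If $Fw=0$, then $w$ is killed by the generators $\mathcal L_s$, $s\in\Phi_\ell$, so $w=0$.

Hence $\dim M_{\lambda+kr}$ is nonincreasing in $k$. If its limit were positive, some $w\ne0$ could be written as $F^jw_j$ for every $j$. By (5.2), the same generators would kill $w_j$ for large $j$, which is impossible.

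**(c)** *$\Sigma=\{r:\xi(r)>0\}$ for a nonzero real linear form $\xi$.*

Let $\Sigma^c=\mathbb Z^n\setminus\Sigma$, and fix $\lambda$ with $M_\lambda\ne0$. If $r,r'\in\Sigma^c$, apply (5.1) to $kr$ and then to $kr'$. This shows that the support of $M$ meets $\lambda+k(r+r')+\Phi+\Phi$ for every $k\geq1$. By (b), $r+r'\in\Sigma^c$.

Thus $\Sigma^c$ is a proper saturated submonoid of $\mathbb Z^n$. Its real convex cone is proper, so $\xi\le0$ on $\Sigma^c$ for some $\xi\ne0$.

If $r\in\Sigma$, injectivity of $F$ gives $M_{\lambda-kr}\ne0$ for all $k\ge0$. So $-r\in\Sigma^c$ by (b), and $\xi(r)\ge0$. By (a), for every $s\in\mathbb Z^n$ we also have $s+kr\in\Sigma$ for $k\gg0$. Taking $\xi(s)<0$ gives $\xi(r)>0$.

**(d)** *Multiplicities are bounded on each half-space $\xi\ge c$, and $\xi$ is bounded above on the support of $M$.*

By (5.1) and (c),
$$\dim M_\lambda\le C\sum_{s\in\Phi}\dim M_{\mu+s}\qquad\text{if }\mu-\lambda\in\mathbb Z^n\text{ and }\xi(\mu)\le\xi(\lambda).$$
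This gives the first claim. By (b), each coset of $\mathbb Z^n$ contains a $\mu$ for which the right side is zero. This gives the second.

**(e)** *$\xi(\mathbb Z^n)$ is discrete.*

Suppose it is dense. Take $0\ne w\in M_\lambda$ and $a\in\Gamma\setminus\{0\}$. Let $m$ bound the multiplicities on $\xi\ge\xi(\lambda)-|\xi(a)|-1$. The $r$ with $0<\xi(r)<1/(2m)$ generate $\mathbb Z^n$. So there is a shear in such a direction with $\ell(a)\ne0$.

By (d), $E$ is locally nilpotent. Hence $F^mE^m=(EF)^m$ vanishes on every weight space of dimension at most $m$. Since $F$ is injective, $E^m$ vanishes on these spaces too.

Write $X\in\mathcal L_a$ as $(\operatorname{ad}E)^{2m}Y$. Then
$$Xw=\sum_i(-1)^i\binom{2m}iE^{2m-i}YE^iw=0.$$
Indeed, $E^iw=0$ for $i\ge m$, while $E^m$ kills $YE^iw$ for $i<m$. Thus $\mathcal L_aw=0$ for all $a\ne0$, contradicting Lemma 2.1.

Rescale $\xi$ so that $\xi(\mathbb Z^n)=\mathbb Z$. Let $W$ be the sum of the weight spaces on which $\xi$ is maximal. It is bounded by (d). By the Poincaré–Birkhoff–Witt theorem and simplicity of $M$, it is a simple $\mathcal L^0$-module and $M\cong L_\xi(W)$. ∎

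## 6. The highest weight spaces

Take $\xi(s)=s_n$. A *layer family* is a polynomial family on a coset of $\mathbb Z^{n-1}$ on which $\xi\ne0$. On each such coset, the spaces $\mathcal L_s$ have bases formed by finitely many layer families, chosen from
$$L_s\quad\text{or}\quad xt^s,\quad K(e_i,s),\quad D(s_ne_i-s_ie_n,s)\qquad(i<n).\tag{6.1}$$
Every layer family is a combination of these with polynomial coefficients. Call $(P,Q)$ an *opposite pair* if $\xi=h>0$ on the domain of $P$ and $\xi=-h$ on that of $Q$.

For $n=2$, write $K_s$ and $D_s$ for the last two families in (6.1). Let $r=(a,h)$, $s=(b,-h)$ and $j=a+b$. Modulo $\kappa=K(e_1,0)$, the nonzero brackets of basis families are, up to order,
$$\begin{aligned}
[xt^r,yt^s]&=([x,y]+h(x,y)\mathbf c)t^j,&[D_r,xt^s]&=hj\,xt^j,\\
[D_r,K_s]&=h^2\mathbf ct^j,&[D_r,D_s]&=-hj^2(\mathbf d+\nu h^2\mathbf c)t^j.
\end{aligned}\tag{6.2}$$

### 6.1. The listed modules are Harish-Chandra modules

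This is the argument of Berman–Billig and Billig–Zhao [BB, BZ]. Let $W\subset V\otimes\mathbb C[\Gamma^0]$ be as in the Main Theorem. For an opposite pair, $[P(a),Q(b)]$ acts on $V\otimes t^s$ by a matrix that is an exponential polynomial in $(a,b,s)$. For $n\ge3$ this follows from the tensor module formulas. For $n=2$ it follows from (6.2) and admissibility.

Fix a weight space of $L_\xi(W)$ at depth $h>0$ below $W$. It is spanned by vectors
$$Q_1(b_1)\cdots Q_k(b_k)(v\otimes t^s),\qquad v\otimes t^s\in W,$$
involving finitely many sequences of basis families in $\mathcal L^-$. By simplicity, a vector in this weight space is determined by its images in $W$ under the products $P_1(a_1)\cdots P_l(a_l)$ of basis families in $\mathcal L^+$ of total height $h$. Again only finitely many sequences occur.

Commute the $P_i$ to the right. Each image is then an exponential polynomial in all the variables, and is linear in $v$. It is therefore a finite sum of functions of $(a_i)$ times functions of $((b_i),s)$. So the weight space embeds in a finite-dimensional space of functions of $(a_i)$.

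### 6.2. There are no others

Let $M=L_\xi(W)$ be as in Theorem 5.1, shifted so that $W$ has weights in $\Gamma^0$. Let $R^0$ be the set $R$ for $\mathcal L^0$ if $n\ge3$, and let $R^0=\{0\}$ if $n=2$. Thinness now refers to $\Gamma^0$.

**Lemma 6.1.** *$\mathcal L_sW\ne0$ for some $s\in\Gamma^0\setminus R^0$.*

*Proof.* Suppose not. In type E, $\mathcal L^0$ then acts on $W$ by commuting operators, so $\dim W=1$. In type H, each $L_z$ with $z\in R^0$ is zero or injective on $W$, because its kernel is a submodule.

If the brackets of all opposite pairs killed $W$, induction on depth would give $\mathcal L^-W=0$, contradicting Lemma 2.1. So $[P(p),Q(q)]W\ne0$ for some opposite pair, and necessarily $z=p+q\in R^0$.

Fix $0\ne w\in W_\lambda$. For $a,b\in\mathbb Z^{n-1}$ put $P_\pm=P(p\pm a)$ and $Q_\pm=Q(q\pm b)$. The functions $a\mapsto P_-P_+Q_-Q_+w$, indexed by $b$, span a finite-dimensional space, since $Q_-Q_+w\in M_{\lambda+2q}$. But
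$$P_-P_+Q_-Q_+w=[P_-,[[P_+,Q_-],Q_+]]w+[P_-,Q_+][P_+,Q_-]w+[P_-,Q_-][P_+,Q_+]w.$$

The first term is polynomial in $(a,b)$, so it contributes a finite-dimensional space of functions. The third vanishes unless $a+b\in R^0$. The second vanishes unless $a-b\in R^0$. For $a=b$ outside a thin set, the second term is nonzero: each of its two factors depends polynomially on $a$, is nonzero at $a=0$, and is injective when nonzero.

Choose infinitely many such $a_i$, with $a_i+a_j\notin R^0$ for all $i,j$ and $a_i-a_j\notin R^0$ for $i\ne j$. On these points the last two terms give an infinite diagonal matrix with nonzero diagonal entries. This contradicts finite-dimensionality. ∎

**The case $n\ge3$.** By Lemma 6.1, Theorem 4.1 applies to $W$. It gives $\iota:W\to V\otimes\mathbb C[\Gamma^0]$ and a linear form $\chi$. We claim that $\chi$ vanishes on the brackets of opposite pairs.

Suppose $\chi([P(p),Q(q)])\ne0$. By Lemma 2.1, there is $\lambda$ such that $W_{\lambda+b}\ne0$ for a dense set of $b\in\mathbb Z^{n-1}$. For these $b$ choose $0\ne w_b\in W_{\lambda+b}$, and write $\iota(w_b)=v_b\otimes t^{\lambda+b}$.

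Let $f_b(a)\in V$ be the coefficient of $\iota\big(P(p+a)Q(q-b)w_b\big)$. The functions $f_b$ span a finite-dimensional space, since $Q(q-b)w_b\in M_{\lambda+q}$. However,
$$f_b(a)=(\text{a polynomial in }a)+\chi\big([P(p+a),Q(q-b)]\big)v_b .$$
The last term is supported on the thin set $b+R^0$. For $b$ outside a thin set, it is nonzero at $a=b$. Infinitely many such $b$, distinct modulo $R^0$, give linearly independent functions $f_b$. This contradiction proves the claim.

The brackets of opposite pairs span $\mathcal L'\cap\mathcal L^0$. In nonzero degrees this follows from (2.3). In degree zero it follows from $[\mathfrak g,\mathfrak g]=\mathfrak g$ and $[D(u,r),K(\beta,-r)]=(u,\beta)K(r,0)$. So after a shift, $\iota$ embeds $W$ in a tensor module.

**The case $n=2$.** The central element $\kappa$ acts on $W$ by a scalar, and $[\mathbf dt^j,\mathbf ct^{-j}]=j\kappa$. If this scalar were nonzero, the elements with $j=1,2$ would make $W$ a module over the second Weyl algebra. A homogeneous vector would generate a module of at most linear growth, since $W$ is bounded. This contradicts Bernstein's inequality. So $\kappa W=0$, and $W$ is a module over $\mathfrak a=\mathfrak g^\xi[\Gamma^0]$.

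Moreover, $W$ is infinite-dimensional. Otherwise $\mathfrak a_j$ kills $W$ for large $|j|$, and hence so does $[\mathfrak a,\mathfrak a]$. The elements of nonzero degree then act by commuting nilpotent operators, hence by zero, contradicting Lemma 6.1.

Let $\mathcal Z$ be the span of the formal sums
$$\sum_jxt^j\quad(x\in\mathfrak g^0\oplus\mathbb C\mathbf c\text{ homogeneous}),\qquad\sum_jj^2(\mathbf d+\nu\mathbf c)t^j .$$
It is finite-dimensional and stable under $\operatorname{ad}\mathfrak a$. By (6.2) and $[\mathfrak g,\mathfrak g]=\mathfrak g$, it is spanned by sums $Z=\sum_jZ_j$ satisfying $Z_{r+s}=[P(r),Q(s)]$ for an opposite pair.

For such a $Z$ and $w\in W_\lambda$, the component of $Zw$ in $W_i$ is $P(i-\mu)Q(\mu-\lambda)w$. Here $\mu$ can be chosen to depend only on $\lambda$ modulo $\mathbb Z$. Since each $M_\mu$ is finite-dimensional, the map $Z:W\to\prod_iW_i$ has finite rank. Therefore
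$$Y=W\Big/\bigcap_{Z\in\mathcal Z}\ker Z$$
is a finite-dimensional $\mathfrak a$-module. It is nonzero by Lemma 6.1. It is generated by the image $\bar w$ of any nonzero homogeneous $w\in W$.

The ring $\mathbb C[\Gamma^0]$ acts by shifts on $Y$-valued sequences indexed by $\Gamma^0\cong\mathbb Z$. Its torsion elements are exactly the exponential polynomials. For $Z\in\mathcal Z$, define linear maps $f,g$ from $Y$ to sequences modulo torsion by
$$f(\bar w)=(Z_j\bar w)_j,\qquad g(\bar w)=\big(\overline{(Zw)_j}\big)_j .$$
For $w\in W_\lambda$ we have $g(\bar w)=t^\lambda f(\bar w)$.

The finite-dimensional spaces $f(Y)$ and $g(Y)$ lie in a finitely generated torsion-free, hence free, $\mathbb C[\Gamma^0]$-module. So $t^\lambda f(Y)\cap g(Y)=0$ for large $|\lambda|$. As $W$ is infinite-dimensional, there is a nonzero homogeneous $w$ such that $(Z_j\bar w)_j$ is an exponential polynomial for every $Z\in\mathcal Z$.

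The vectors of $Y$ with this property form a submodule, because $\mathcal Z$ is $\operatorname{ad}\mathfrak a$-stable. So every vector of $Y$ has it. Let $V$ be a simple quotient of $Y$. Its loop module is admissible. The map $w\mapsto\bar w\otimes t^\lambda$, for $w\in W_\lambda$, is a nonzero homomorphism from $W$ to this loop module, hence an embedding.

Together with Theorems 4.1 and 5.1 and Section 6.1, this proves the Main Theorem. ∎

## References

- [BB] S. Berman, Y. Billig, *Irreducible representations for toroidal Lie algebras*, J. Algebra 221 (1999).
- [BDT] S. Berman, C. Dong, S. Tan, *Representations of a class of lattice type vertex algebras*, J. Pure Appl. Algebra 176 (2002).
- [B1] Y. Billig, *Jet modules*, Canad. J. Math. 59 (2007).
- [B2] Y. Billig, *Representations of toroidal extended affine Lie algebras*, J. Algebra 308 (2007).
- [BF] Y. Billig, V. Futorny, *Classification of irreducible representations of Lie algebra of vector fields on a torus*, J. Reine Angew. Math. 720 (2016).
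- [BL] Y. Billig, M. Lau, *Irreducible modules for extended affine Lie algebras*, arXiv:1002.2262.
- [BT] Y. Billig, J. Talboom, *Classification of category $\mathcal J$ modules for divergence zero vector fields on a torus*, arXiv:1607.07067.
- [BZ] Y. Billig, K. Zhao, *Weight modules over exp-polynomial Lie algebras*, J. Pure Appl. Algebra 191 (2004).
- [CLT] F. Chen, Z. Li, S. Tan, *Classification of integrable representations for toroidal extended affine Lie algebras*, J. Algebra 574 (2021).
- [JL] J.-J. Jiang, W.-Q. Lin, *Partial classification of cuspidal simple modules for Virasoro-like algebra*, arXiv:1508.05743.
- [LS] W. Lin, Y. Su, *Graded modules for Virasoro-like algebra*, arXiv:0712.0144.
- [Ma] O. Mathieu, *Classification of Harish-Chandra modules over the Virasoro Lie algebra*, Invent. Math. 107 (1992).
- [MZ] V. Mazorchuk, K. Zhao, *Supports of weight modules over Witt algebras*, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011).
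- [Mu] S. Mukherjee, *Classification of irreducible Harish-Chandra modules over extended divergence-zero Lie algebras*, arXiv:2605.03985.
- [P1] S. Pal, *Classification of irreducible Harish-Chandra modules over full toroidal Lie algebras and higher-dimensional Virasoro algebras*, arXiv:2203.06148.
- [P2] S. Pal, *Quasi-finite modules over affine and extended affine Lie algebras*, arXiv:2308.10665.
- [RP] S. Eswara Rao, S. Pal, *Rank-one geometry and mixed complexes in representations of Cartan type Lie algebras on a torus*, arXiv:2504.14517.
- [RSB] S. Eswara Rao, S. Sharma, P. Batra, *Integrable modules for twisted toroidal extended affine Lie algebras*, arXiv:1802.09823.
- [T1] J. Talboom, *Irreducible modules for the Lie algebra of divergence zero vector fields on a torus*, arXiv:1411.4087.
- [T2] J. Talboom, *Category $\mathcal J$ modules for Hamiltonian vector fields on a torus*, J. Lie Theory 28 (2018).
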